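# Irreducible and maximal subalgebras of diagonal Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Lie subalgebras which generate a simple locally finite complex associative algebra. We deduce Dynkin's theorem on maximal subalgebras for every infinite-dimensional simple diagonal Lie algebra: besides intersections with associative subalgebras, there are five families.

Key words (2020 MSC): 17B05, 17B60 and 17B65.

## 1. Introduction

An algebra is called *locally finite* if its finitely generated subalgebras are finite dimensional. Among simple locally finite Lie algebras, A. Baranov singled out the *diagonal* ones and showed that they are exactly those which embed into locally finite associative algebras [B1], [B2]. This class contains the finitary algebras $\mathfrak{sl}(\infty)$, $\mathfrak{so}(\infty)$, $\mathfrak{sp}(\infty)$, the direct limits such as $\mathfrak{sl}(2^\infty)$ classified in [BZ], and many algebras which are not locally semisimple. By a theorem of Yu. Bahturin, A. Baranov and A. Zalesski [BBZ], each infinite-dimensional member is $[A,A]$ or $[K,K]$, where $A$ is a simple locally finite associative algebra and $K$ is the space of skew elements of an involution of $A$. Thus $A$ replaces the matrix algebra. With Burnside's theorem in mind, we call a Lie subalgebra of $A$ *irreducible* if it generates $A$ as an associative algebra.

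In finite dimension, irreducible subalgebras were described by É. Cartan, and the maximal subalgebras of the classical Lie algebras by E. Dynkin [D]. The finitary counterparts are due to Baranov and H. Strade [BS], and to I. Dimitrov and I. Penkov [DP]. Beyond the finitary case, S. Markouski [Ma] found the isomorphism types of the locally simple subalgebras of the algebras in [BZ]. We know of no earlier description of the irreducible or maximal subalgebras of a non-finitary diagonal Lie algebra, even of $\mathfrak{sl}(2^\infty)$.

We treat both problems for all simple diagonal Lie algebras, assuming neither countability nor local semisimplicity. Theorem 3.10 shows that the derived algebra of an irreducible subalgebra is a direct sum of simple ideals, that $A$ is the corresponding tensor product, and that each infinite-dimensional ideal is embedded in one of four ways. Theorem 4.7 lists the irreducible maximal subalgebras and identifies the other maximal subalgebras with associative ones. We do not classify maximal associative subalgebras themselves. We do, however, find all isomorphism types of locally simple maximal subalgebras of the algebras $\mathfrak{sl}(\Pi)$ (Corollary 4.9).

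We use A. Zhilinskii's method of coherent local systems (see [PP]) and the conical systems of [BBZ]. For locally simple algebras of countable dimension, Lemmas 3.6 and 3.7 are in substance contained in Zhilinskii's classification of coherent local systems. A related bound on highest weights appears in [Ma], and simple quotients of $U(\mathfrak{sl}(n^\infty))$ are studied in [HS].

## 2. Preliminaries

All algebras are complex and all involutions are linear. Associative algebras need not be unital. We write $\langle X\rangle$ for the associative subalgebra generated by $X$, with no identity adjoined. Simple modules over associative algebras have non-zero action.

Let $A$ be a locally finite associative algebra. A subalgebra without non-zero idempotents is nil, hence locally nilpotent. If $A$ is unital, traces show that $1\notin[A,A]$.

Suppose that $A$ is simple. Then it is not nil, its center is $\mathbb C1$ or $0$, and its *corners* $eAe$, $0\ne e=e^2$, are simple. Every non-zero right ideal $J$ contains a non-zero idempotent. Indeed, for $0\neq a\in J$ there is a finite-dimensional subalgebra $D\ni a$ such that $DaD$ contains one, so $aD$ is not nilpotent.

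We call $A$ *finitary* if it has a one-dimensional corner. Then $A=V\otimes V_*$ for a non-degenerate pairing, and any involution comes from a symmetric or alternating form on $V$ [J, Ch. IV]. Otherwise every non-zero idempotent is a sum of two non-zero orthogonal idempotents.

We consider $A$ either with a fixed involution $*$, or as a *plain* algebra with no extra structure. Put $\mathfrak k(A)=\{a: a^*=-a\}$ in the first case and $\mathfrak k(A)=A$ in the second, and let
$$\mathfrak s(A)=[\mathfrak k(A),\mathfrak k(A)].$$
We also write $\mathfrak s(A,*)$ and $\mathfrak{sl}(A)$ respectively. A subalgebra is *stable* if it is $*$-invariant; in the plain case every subalgebra is stable.

**Theorem 2.1.**

(i) [H, Ch. 1, 2] *If $R$ is an infinite-dimensional simple locally finite algebra, plain or with involution, then $\mathfrak s(R)$ is simple and generates $R$.*

(ii) [BBZ] *Every infinite-dimensional simple Lie subalgebra of a locally finite associative algebra is isomorphic to some such $\mathfrak s(R)$. The algebra $R$, with its involution if present, is unique up to isomorphism or anti-isomorphism.*

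For a locally finite Lie algebra $\mathfrak h$, let $P(\mathfrak h)$ be the union of its finite-dimensional perfect subalgebras. By Levi's theorem, this is the ideal generated by the finite-dimensional simple subalgebras, and it is the smallest ideal with locally solvable quotient.

An associative algebra is a module over its Lie subalgebras by left multiplication. For a finite-dimensional Lie algebra $\mathfrak l$ acting locally finitely on $M$, let $\Phi(M,\mathfrak l)$ be the set of isomorphism classes of simple subquotients of $M$. For Weyl's construction and the classical branching rules we refer to [GW].

**Lemma 2.2.** *Let $\mathfrak i$ be an ideal of a finite-dimensional Lie algebra $\mathfrak l$. Write a Levi subalgebra $\mathfrak u$ as a sum of ideals $\mathfrak u'\oplus\mathfrak u''$, where $\mathfrak u'=\mathfrak u\cap\mathfrak i$. Every finite-dimensional simple $\mathfrak l$-module is a tensor product $W'\otimes W''$ of $\mathfrak l$-modules such that $W'$ is simple over $\mathfrak i$, $\mathfrak u''W'=0$ and $\mathfrak iW''=0$.*

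*Proof.* By Cartan's theorem the module is the tensor product of a character of $\mathfrak l$ and of simple modules over the quotients $\mathfrak u'$ and $\mathfrak u''$. Let $W'$ be the product of the first two factors. ∎

**Lemma 2.3.** *If a simple locally finite algebra $A$ is generated by a locally solvable Lie subalgebra $\mathfrak h$, then $A=\mathbb C$.*

*Proof.* By Lie's theorem $[\mathfrak h,\mathfrak h]$ generates a nil ideal. Hence $A$ is commutative. ∎

## 3. Classification of irreducible subalgebras

We begin with examples. Let $R$ be as in Theorem 2.1. Put $T^{p,q}=R^{\otimes p}\otimes(R^{op})^{\otimes q}$, and define a Lie homomorphism $\Delta(a)=\sum_i a^{(i)}$, where $a^{(i)}$ is $a$ in the $i$-th factor for $i\le p$, and $-a$ for $i>p$. This makes $T^{p,q}$ an $\mathfrak s(R)$-module. If $R$ is unital, then $\Delta(a)\in T^{p,q}$.

The following pairs $(\mathfrak p,A)$, with $\mathfrak p\subset A$, will be called *standard*.

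- *Finite:* $\mathfrak p$ is finite-dimensional and simple, and $A=\operatorname{End}W$ for a non-trivial finite-dimensional simple $\mathfrak p$-module $W$.
- *Natural:* $\mathfrak p=\mathfrak s(R)$ and $A=R$.
- *Symmetric:* $R$ is plain and unital, $A=S^pR$ is the algebra of symmetric tensors in $T^{p,0}$, $p\ge2$, and $\mathfrak p=\Delta(\mathfrak{sl}(R))$.
- *Adjoint:* $R$ is unital, $\mathfrak p=\Delta(\mathfrak s(R))\subset T^{1,1}$, and $A=\operatorname{Ad}R:=\langle\mathfrak p\rangle$.
- *Spin:* $V$ is an infinite-dimensional non-degenerate quadratic space, $A=\mathrm{Cl}_0(V)$ is its even Clifford algebra, and $\mathfrak p=\Lambda^2V=\mathfrak{so}(V)$.

In the last two cases $\mathfrak p$ is skew for an involution of $A$, namely the flip of the two factors and the reversal respectively.

We first reduce the classification to simple subalgebras. In the next three statements $A\ne\mathbb C$ is simple and locally finite, and $\mathfrak h\subset A$ is irreducible.

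**Lemma 3.1.** *Let $\mathfrak i\neq0$ be an ideal of $\mathfrak h$ and $B=\langle\mathfrak i\rangle$. If $A$ is unital, then $B$ is simple and contains $1$. If $\mathfrak i=P(\mathfrak i)$, then $B$ is simple in any case.*

*Proof.* Put $\tilde B=B+\mathbb C1$ if $A$ is unital, and $\tilde B=B$ otherwise. Let $b,c\in\tilde B$, $b\ne0$. Choose a finite-dimensional $\mathfrak l\subset\mathfrak h$ such that $c\in\langle\mathfrak l\rangle b\langle\mathfrak l\rangle$ and $b,c$ lie in the algebra $B_0$ generated by $\mathfrak i\cap\mathfrak l$ (and $1$, if present).

A simple $B_0$-module $S$ is a composition factor of some $W\in\Phi(A,\mathfrak l)$, and $W$ is a multiple of $S$ by Lemma 2.2. If $bS=0$, then $bW=0$, so $cW=0$ and $cS=0$. Thus $c$ is nilpotent modulo the ideal generated by $b$, and every proper quotient of $\tilde B$ is nil.

A nil algebra which is unital, or is generated by finite-dimensional perfect Lie algebras, is zero. Hence $\tilde B$ is simple and equals its ideal $B$. ∎

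**Proposition 3.2.** *Let $A$ be unital.*

(i) *If $\mathfrak i\ne0$ is an ideal of $\mathfrak h$, $B=\langle\mathfrak i\rangle$, and $C$ is the centralizer of $B$, then $A=B\otimes C$ and $\mathfrak h\subset B+C$.*

(ii) *$P(\mathfrak h)$ is a direct sum of simple ideals $\mathfrak p_i$, and $A=\bigotimes_i\langle\mathfrak p_i\rangle$.*

*Proof.* (i) We use the classical argument of Amitsur and Kharchenko on algebraic derivations. Let $x\in\mathfrak h$, so that $[x,B]\subset B$. Since $x$ is algebraic, there is a non-trivial relation $\sum_{k\le n}b_kx^k=0$ with $b_k\in B$. Take $n$ minimal. The leading coefficients of such relations form an ideal of $B$, so we may assume $b_n=1$.

Commuting the relation with $b\in B$ gives a relation of lower degree. Its coefficient at $x^{n-1}$ is $n[x,b]+[b_{n-1},b]$, which must vanish. Hence $x+b_{n-1}/n\in C$, and $A=BC$. As $B$ is central simple, $BC=B\otimes C$.

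(ii) Let $\mathfrak p=P(\mathfrak h)$, which is non-zero by Lemma 2.3, and apply (i) to $\mathfrak i=\mathfrak p$. The Lie algebra $C\cap(\mathfrak h+B)$ generates the simple algebra $C$. Modulo scalars it is a quotient of $\mathfrak h/\mathfrak p$, so it is locally solvable. Thus $C=\mathbb C$, and $\mathfrak p$ is irreducible.

Now apply (i) to any non-zero ideal $\mathfrak i$ of $\mathfrak p$. Since $\mathfrak p$ is perfect, $\mathfrak p\subset[B,B]\oplus[C,C]$. The projection $\pi$ to the first summand is a homomorphism, and it is the identity on $\mathfrak i$ because $B\cap[C,C]=0$. We claim that $\pi(\mathfrak p)=\mathfrak i$.

Let $\mathfrak t\subset\pi(\mathfrak p)$ be finite-dimensional and simple. Choose a finite-dimensional $\mathfrak t$-invariant subalgebra $\mathfrak i_0\subset\mathfrak i$ with $\mathfrak t\subset\langle\mathfrak i_0\rangle$. Apply Lemma 2.2 to the ideal $\mathfrak i_0$ of $\mathfrak l=\mathfrak t+\mathfrak i_0$, with $\mathfrak u\supset\mathfrak t$. Every member of $\Phi(A,\mathfrak l)$ is simple over $\mathfrak i_0$, hence is killed by $\mathfrak u''$. So $\mathfrak u''=0$ and $\mathfrak t\subset\mathfrak i$. The claim follows because $\pi(\mathfrak p)=P(\pi(\mathfrak p))$.

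Thus $\mathfrak p=\mathfrak i\oplus(\mathfrak p\cap\ker\pi)$. Every ideal of $\mathfrak p$ has a complement, so the adjoint module is semisimple and $\mathfrak p$ is a direct sum of simple ideals. They generate commuting central simple unital algebras, which in turn generate their tensor product. ∎

**Proposition 3.3.** *If $A$ is not unital, then $P(\mathfrak h)$ is irreducible and simple.*

*Proof.* Let $\mathfrak p=P(\mathfrak h)$. The algebra $B=\langle\mathfrak p\rangle$ is simple by Lemma 3.1. Fix a non-zero idempotent $e\in B$, and let $\mathfrak h_0$ be its centralizer in the Lie algebra $\mathfrak h+B$. As $x-[[x,e],e]$ commutes with $e$, we have $\mathfrak h+B=\mathfrak h_0+B$. So $B+B\langle\mathfrak h_0\rangle$ is an ideal and equals $A$.

It follows that the Lie algebra $e\mathfrak h_0$, which contains $eBe$, generates $eAe$. Since $e\mathfrak h_0/eBe$ is locally solvable, Proposition 3.2 gives $eAe=eBe$ (this is obvious if $eAe=\mathbb Ce$). For $x\in\mathfrak h_0$ we obtain $ex\in B$, whence
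$$Bx=BeBx\subset BexB+Be[B,x]\subset B.$$
Therefore $B=A$.

Suppose next that a non-zero ideal $\mathfrak i$ of $\mathfrak p$ does not contain some finite-dimensional simple $\mathfrak t\subset\mathfrak p$. Choose a finite-dimensional $\mathfrak l_0\subset\mathfrak p$ containing $\mathfrak t$ such that, with $\mathfrak i_0=\mathfrak i\cap\mathfrak l_0$,
$$\mathfrak t\subset\langle\mathfrak l_0\rangle\,\mathfrak i_0\,\langle\mathfrak l_0\rangle.\tag{1}$$
Let $f\in\langle\mathfrak i_0\rangle$ be an idempotent which is the identity modulo the radical. Since $A$ is not unital, some element $d=a-fa$ or $d=a-af$ is non-zero. Choose a finite-dimensional $\mathfrak l\supset\mathfrak l_0$ in $\mathfrak p$ with $a\in\langle\mathfrak l\rangle$ and $\mathfrak t\subset\langle\mathfrak l\rangle d\langle\mathfrak l\rangle$.

Apply Lemma 2.2 to $\mathfrak i\cap\mathfrak l$, with $\mathfrak u\supset\mathfrak t$. As $\mathfrak t$ projects non-trivially to $\mathfrak u''$, some $W=W'\otimes W''\in\Phi(A,\mathfrak l)$ has $\mathfrak tW''\ne0$. If $\mathfrak i_0$ killed an $\mathfrak l_0$-composition factor $W_0$ of $W'$, then $W_0\otimes W''$ would be killed by $\mathfrak i_0$ but not by $\mathfrak t$, contrary to (1).

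By Lemma 2.2 for $\mathfrak l_0$, it follows that $W'$, and hence $W$, has no trivial $\mathfrak i_0$-composition factor. So $f$ acts on $W$ as the identity. Then $dW=0$ and $\mathfrak tW=0$, a contradiction. Thus $\mathfrak i=\mathfrak p$. ∎

We turn to simple subalgebras. Let $\mathfrak p=\mathfrak s(R)$ be as in Theorem 2.1; by Lemma 2.3, $\mathfrak p=P(\mathfrak p)$. An *envelope* of $\mathfrak p$ is a non-zero locally finite associative algebra together with a homomorphism from $\mathfrak p$ whose image generates it. We write $M\prec M'$ if $\Phi(M,\mathfrak l)\subset\Phi(M',\mathfrak l)$ for all finite-dimensional perfect $\mathfrak l\subset\mathfrak p$. It suffices to check this on a cofinal family.

**Lemma 3.4.** *If $E'\prec E$ are envelopes and $E'$ has no non-zero nil ideals, then there is a homomorphism of $E$ onto $E'$ which is the identity on $\mathfrak p$.*

*Proof.* If $u\in\mathfrak lU(\mathfrak l)$ vanishes in $E$, it kills all members of $\Phi(E',\mathfrak l)$, so its image in $E'$ is nilpotent. Thus the kernel of $\mathfrak pU(\mathfrak p)\to E$ maps to a nil ideal of $E'$. ∎

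Assume for the next two lemmas that $R$ is not finitary. Fix $\mathfrak{sl}(2)\subset\mathfrak p$ with standard semisimple element $h$, and let $e$ be the identity of $\langle\mathfrak{sl}(2)\rangle\subset R$. As $D$ runs over the finite-dimensional stable subalgebras containing $\mathfrak{sl}(2)$, the algebras $DeD$ form a directed family $\{R_\alpha\}$ with union $R$, and $R_\alpha=R_\alpha eR_\alpha$.

**Lemma 3.5.** *Let $0\ne a\in R$ and $N>0$. For all large $\alpha$, every simple $R_\alpha$-module $W$ satisfies $\dim aW\ge N$.*

*Proof.* Write $e=\sum_{i=1}^kx_iay_i$, and split $e$ into $kN$ non-zero orthogonal idempotents $e_j$. For large $\alpha$ all these elements lie in $R_\alpha$, and $e\in R_\alpha e_jR_\alpha$. Since $eW\neq0$, each $e_jW\ne0$. Hence $k\dim aW\ge\dim eW\ge kN$. ∎

The algebras $\mathfrak l_\alpha=P(\mathfrak k(R_\alpha))$ exhaust $\mathfrak p$. For large $\alpha$, the semisimple quotient of $\mathfrak l_\alpha$ is a direct sum of algebras $\mathfrak s_j=\mathfrak{sl}(W_j)$, $\mathfrak{so}(W_j)$ or $\mathfrak{sp}(W_j)$, where the $W_j$ are simple $R_\alpha$-modules. All their ranks tend to infinity.

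**Lemma 3.6.** *For every envelope $E$ there is $(p,q)\ne(0,0)$ with $T^{p,q}\prec E$.*

*Proof.* Let $c\ge 1$ be the largest eigenvalue of $h$ on $E$, and put $r=2c+3$. Fix a finite-dimensional perfect $\mathfrak l\subset\mathfrak p$ with Levi subalgebra $\mathfrak t$. Take $\alpha$ so large that $\mathfrak l\subset\mathfrak l_\alpha$, that $\dim hW_j\ge2r$, and that each $U\in\Phi(R,\mathfrak t)$ occurs at least $2c$ times in every $W_j$. The last condition follows from Lemma 3.5: if $a$ lies in the $U$-isotypic component of $R$, then $aW_j$ lies in that of $W_j$.

Take a non-trivial $F=\bigotimes_jF_j\in\Phi(E,\mathfrak l_\alpha)$, where $F_j$ is a simple $\mathfrak s_j$-module. The largest eigenvalues $m_j\ge0$ of $h$ on $F_j$ satisfy $\sum m_j\le c$. On $W_j$, the eigenvalues of $h$ are integers, symmetric about $0$, and at least $r$ of them are positive. Pairing the highest weight $\lambda$ of $F_j$ with the dominant conjugate of $h$ gives
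$$m_j\ge\sum_{i\le r}(\lambda_i-\lambda_{n+1-i})\ \text{ for }\mathfrak s_j=\mathfrak{sl}(n),\qquad m_j\ge\sum_{i\le r-2}\lambda_i\ \text{ otherwise.}$$
In either sum the terms are non-increasing elements of $\frac12\mathbb Z_{\geq0}$, so the last one vanishes. Therefore $F_j$ is the traceless part of $S^{\mu_j}W_j\otimes S^{\nu_j}W_j^*$ for partitions with $|\mu_j|+|\nu_j|\le m_j$. Here $S^\mu$ is the Schur functor, and $\nu_j=\emptyset$ in the orthogonal and symplectic cases. Put $p=\sum|\mu_j|$ and $q=\sum|\nu_j|$, so that $1\le p+q\le c$.

We claim that, for any $U_1,\dots,U_{p+q}\in\Phi(R,\mathfrak t)$, the $\mathfrak t$-module $F$ contains
$$U_1\otimes\dots\otimes U_p\otimes U_{p+1}^*\otimes\dots\otimes U_{p+q}^*.$$
Distribute the $U_i$ among the indices $j$, giving $j$ a total of $|\mu_j|$ of the first $p$ and $|\nu_j|$ of the last $q$. Let $X_j$ and $Y_j$ be the two direct sums so obtained.

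If $\mathfrak s_j=\mathfrak{sl}(W_j)$, realize $X_j\oplus Y_j$ as a direct summand of $W_j$. Then $Y_j^*\subset W_j^*$ annihilates $X_j$. Otherwise realize $X_j$ as a totally isotropic submodule, which is possible because all multiplicities are at least $2c$. In both cases $S^{\mu_j}X_j\otimes S^{\nu_j}Y_j^*$ consists of traceless tensors, and so lies in $F_j$. By Schur–Weyl duality, $S^\mu(U_1\oplus\dots\oplus U_{|\mu|})$ contains $U_1\otimes\dots\otimes U_{|\mu|}$. This proves the claim.

Simple $\mathfrak l$-modules are determined by their restrictions to $\mathfrak t$, so $\Phi(T^{p,q},\mathfrak l)\subset\Phi(E,\mathfrak l)$. There are finitely many possible pairs $(p,q)$, so one of them serves for a cofinal family of $\mathfrak l$. ∎

**Lemma 3.7.** *Let $R$ be finitary and $E$ an envelope. Then $R\prec E$, or $R^{op}\prec E$, or $\mathfrak p=\mathfrak{so}(V)$ and $\mathrm{Cl}_0(V)\prec E$.*

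*Proof.* The algebra $\mathfrak p$ is a directed union of classical algebras $\mathfrak l$ of one type $A$, $B$ or $C$, with standard inclusions. It suffices to show that each $\Phi(E,\mathfrak l)$ contains the natural, conatural or spinor module, since one alternative then holds cofinally. Take $\mathfrak l'\supset\mathfrak l$ of much larger rank, and a non-trivial member of $\Phi(E,\mathfrak l')$ with highest weight $\lambda=(\lambda_1,\dots,\lambda_n)$.

Let $\mathfrak l=\mathfrak{sl}(m)$. The number $\lambda_1-\lambda_n$ is bounded by the largest eigenvalue of a fixed coroot on $E$. So $\lambda$ has $m$ equal consecutive entries adjacent to a different entry. Over the corresponding $\mathfrak{sl}(m+1)$, the highest vector generates a non-trivial symmetric power of the natural or conatural module. Its restriction to $\mathfrak{sl}(m)$ contains the natural or conatural module.

In types $B$ and $C$, let $\epsilon\in\{0,\frac12\}$ be the fractional part of $\lambda_1$. By the interlacing rules, restriction from rank $n$ to rank $n-1$ produces the highest weight $(\lambda_1,\lambda_4,\dots,\lambda_n,\epsilon)$. After at most $n/2$ such steps we reach $(\lambda_1,\epsilon,\dots,\epsilon)$. One more step gives $(1,0,\dots,0)$ or $(\frac12,\dots,\frac12)$, and these persist under further restriction. ∎

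**Proposition 3.8.**

(i) *In each standard pair, $A$ is simple and $\mathfrak p$ is irreducible. In an adjoint pair $A$ is not unital. In a symmetric pair $\mathfrak p$ is not skew for any involution of $A$.*

(ii) *If $\mathfrak p$ is a simple irreducible subalgebra of a simple locally finite algebra $A$, then $(\mathfrak p,A)$ is standard.*

*Proof.* (i) Finite and natural pairs need no comment. The algebra $\mathrm{Cl}_0(V)$ is the union of the matrix algebras $\mathrm{Cl}_0(W)=\langle\Lambda^2W\rangle$, where $W\subset V$ is non-degenerate of odd dimension.

Let $R$ be unital. A non-trivial permutation of the factors is an outer automorphism of the simple algebra $R^{\otimes p}$. Indeed, if $ua^{(i)}=a^{(j)}u$ for all $a$, with $i\neq j$, then the $i$-th tensor components of $u$ span a finite-dimensional right ideal, so $u=0$. The fixed algebra of a finite group of outer automorphisms of a simple unital complex algebra is simple [Mo, Ch. 2]. Hence $S^pR$ is simple. It is spanned by the tensors $a^{\otimes p}$, so by Newton's identities it is generated by $\Delta(R)$. By Proposition 3.2 it is generated by $P(\Delta(R))=\Delta(\mathfrak{sl}(R))$.

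Next, let $0\neq u\in\operatorname{Ad}R$. For large $\alpha$, the element $u$ lies in $\langle\Delta\mathfrak l_\alpha\rangle$ and generates $R_\alpha\otimes R_\alpha^{op}$ as an ideal. So it acts non-trivially on the semisimple $\mathfrak l_\alpha$-module $W_1\otimes W_1^*$. Thus $\operatorname{Ad}R$ has no non-zero nil ideals.

The trivial module satisfies $\mathbb C\prec T^{1,1}$, and an involution of $R$ identifies the envelopes $R$ and $R^{op}$. Hence, for unital $R$, the pair in Lemma 3.6 can be taken to be
$$(k,0),\ (0,k)\ \text{ or }(1,1)\ \text{ if $R$ is plain};\qquad (1,0)\text{ or }(1,1)\ \text{ otherwise}.\tag{2}$$
For large $\alpha$, every member of $\Phi(T^{p,q},\mathfrak l_\alpha)$ has $\sum_j(|\mu_j|-|\nu_j|)=p-q$ in the plain case. With an involution this holds modulo $2$. In particular, $\Phi(S^pR,\mathfrak l_\alpha)$ is not closed under duality, which gives the assertion on involutions.

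The same invariant shows that, for a non-zero quotient $E$ of $\operatorname{Ad}R$, only $(1,1)$ can occur in (2). By Lemma 3.4, $E$ maps back onto $\operatorname{Ad}R$, so $\operatorname{Ad}R$ is simple. Moreover $\mathbb C\prec\operatorname{Ad}R$, so no element of any $\langle\Delta\mathfrak l_\alpha\rangle$ is an identity of $\operatorname{Ad}R$.

(ii) The finite-dimensional case is clear. Otherwise $\mathfrak p\cong\mathfrak s(R)$ by Theorem 2.1. If $R$ is not unital, then $\mathbb C\prec R$ and $\mathbb C\prec R^{op}$, so Lemmas 3.6 and 3.7 give $E'\prec A$ for $E'=R$, $R^{op}$ or $\mathrm{Cl}_0(V)$. If $R$ is unital, then (2) gives the same for $E'=S^kR$, $S^kR^{op}$ or $\operatorname{Ad}R$, with $k=1$ in the presence of an involution. By Lemma 3.4 and simplicity, $A\cong E'$. Replacing $R$ by $R^{op}$ if necessary, we obtain a standard pair. ∎

**Lemma 3.9.** *Let $N$ be the normalizer in $A$ of an irreducible subalgebra $\mathfrak p$.*

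(i) *If $\mathfrak p$ is skew for an involution, then $x+x^*$ is central for all $x\in N$.*

(ii) *If $(\mathfrak p,A)$ is standard, then $[N,N]=\mathfrak p$.*

*Proof.* (i) For $a\in\mathfrak p$ we have $[x^*,a]=[x,a]^*=-[x,a]$.

(ii) Natural pairs are covered by (i) or are obvious. For finite and spin pairs $N=\mathbb C+\mathfrak p$; in the spin case this holds because $\Lambda^{2k}V$ has no invariants for $k>0$.

Consider a symmetric or adjoint pair. Let $x\in N$, and write $[x,\Delta a]=\Delta(\delta a)$ for $a\in\mathfrak s(R)$. Expand $x=\sum_kx_k\otimes y_k$ along the first factor, with $y_0=1,y_1,\dots$ linearly independent. Reducing the first factor modulo the span $X$ of $1$ and the $x_k$, we get $[x_k,a]\in X$ for $k\ne0$. So the centralizer of such an $x_k$ has finite codimension $d$ in $\mathfrak s(R)$.

A finite-dimensional simple Lie algebra of rank greater than $d$ has no proper subalgebra of codimension at most $d$. For large $\alpha$, the centralizer therefore contains all Levi subalgebras of $\mathfrak l_\alpha$, and these span $\mathfrak l_\alpha$. Hence $x_k$ is a scalar for $k\neq0$.

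The same argument applies to each factor, so $x=\sum_i r_i^{(i)}$ with $r_i\in R$. Each $[r_i,a]-\delta a$ is a scalar lying in $[R,R]$, hence zero. So the $r_i$ normalize $\mathfrak s(R)$ and agree modulo scalars, and the statement follows from the natural case. ∎

Combining these results gives the analogue of Cartan's theorem.

**Theorem 3.10.** *Let $A\ne\mathbb C$ be a simple locally finite associative algebra. A Lie subalgebra $\mathfrak h\subset A$ is irreducible if and only if one of the following holds.*

a) *The pair $([\mathfrak h,\mathfrak h],A)$ is standard.*

b) *$A=\bigotimes_iA_i$ is a finite or infinite tensor product of unital algebras, $[\mathfrak h,\mathfrak h]=\bigoplus_i\mathfrak p_i$, and each pair $(\mathfrak p_i,A_i)$ is standard.*

*Proof.* Sufficiency follows from Proposition 3.8(i). Let $\mathfrak h$ be irreducible. By Propositions 3.2, 3.3 and 3.8, a) or b) holds with $P(\mathfrak h)$ in place of $[\mathfrak h,\mathfrak h]$. If $P(\mathfrak h)$ is simple, the two coincide by Lemma 3.9.

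Otherwise each $\mathfrak p_i=[\mathfrak p_i,\mathfrak p_i]$ is an ideal of $\mathfrak h$. An element $x\in\mathfrak h$ lies in a product of finitely many $A_i$. For each of them, Proposition 3.2(i) gives $x_i\in A_i$ such that $x-x_i$ centralizes $A_i$. Then $x-\sum x_i$ is a scalar and $x_i$ normalizes $\mathfrak p_i$. Lemma 3.9 again gives $[\mathfrak h,\mathfrak h]=P(\mathfrak h)$. ∎

## 4. Classification of maximal subalgebras

From now on $A$ is infinite-dimensional, simple and locally finite, either plain or with involution, and $\mathfrak g=\mathfrak s(A)$. By Theorem 2.1, this covers all infinite-dimensional simple diagonal Lie algebras. We call the following subalgebras $\mathfrak p\subset\mathfrak g$ *special*.

- **(T)** $\mathfrak p=\mathfrak s(A_1)\oplus\mathfrak s(A_2)$, where $A=A_1\otimes A_2$ for stable unital subalgebras such that both $\mathfrak s(A_i)$ are simple.
- **(I)** $A$ is plain, and $\mathfrak p=\mathfrak s(A,\sharp)$ for an involution $\sharp$ of $A$.
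- **(S)** $A$ is plain, and $(\mathfrak p,A)$ is a symmetric pair.
- **(Ad)** $A$ has a fixed involution, and $(\mathfrak p,A)$ is an adjoint pair.
- **(Spin)** $A$ has a fixed involution, and $(\mathfrak p,A)$ is a spin pair.

The condition in (T) excludes only the factors $\mathbb C$, and $M_2$, $M_4$ with an orthogonal involution. All special subalgebras are perfect and irreducible.

Call an associative algebra *large* if one of its finite-dimensional subalgebras has a simple module of dimension at least $20$. An infinite-dimensional prime locally finite algebra without non-zero nil ideals is large. Otherwise the values of the standard polynomial of degree $40$ would generate a nil ideal, and hence vanish. By the Posner–Rowen theorem [R], a prime PI algebra has non-zero center, and its central localization is finite dimensional over its center. Here the center is an algebraic domain, so it is $\mathbb C$, a contradiction. In particular, $A$ is large.

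A finite-dimensional algebra with involution has a stable Wedderburn complement [T]. So a large stable subalgebra of $A$ contains a *frame*: a system of non-zero matrix units $e_{ij}$, $1\le i,j\le10$, satisfying $e_{ij}e_{kl}^*=e_{kl}^*e_{ij}=0$ if there is an involution. Put $\hat x=x$ in the plain case and $\hat x=x-x^*$ otherwise. The elements $\hat e_{ij}$, $i\ne j$, generate a *frame subalgebra* $\mathfrak t\cong\mathfrak{sl}(10)$ of $\mathfrak g$, and $\langle\mathfrak t\rangle$ contains all $e_{ij}$.

In the plain case $\mathfrak t$ is not skew for any involution, as this would give $-e_{13}=e_{23}e_{12}=0$. We also note that, for non-scalar elements $x_1,x_2$ of different factors of a tensor product,
$$(x_1+x_2)^2\ne0.\tag{3}$$

**Lemma 4.1.** *Let $B\neq A$ be a stable subalgebra.*

(i) *If $BJ\subset J$ for a right ideal $J\ne0,A$, then $B$ lies in a proper stable subalgebra containing a large corner of $A$.*

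(ii) *If there is no such $J$, then $IA=A$ for every non-zero ideal $I$ of $B$. Moreover, $B$ is prime, has no non-zero nil ideals, and is large or finite dimensional.*

*Proof.* (i) Let $B'$ consist of all $b$ with $bJ\subset J$, and also $b^*J\subset J$ if there is an involution. This is a proper stable subalgebra containing $B$.

Suppose that $A$ is not finitary, so that all corners are large. If $A$ is plain or $J^*J=0$, then $B'\supset J$, and $J$ contains a corner. Otherwise the ideal $J^*J$ equals $A$. Then $JJ^*$ is not locally nilpotent, so it contains an idempotent $e\ne0$, and $eAe\subset JJ^*\subset B'$.

If $A=V\otimes V_*$, then $J=U\otimes V_*$. For $\dim U<\infty$, take an idempotent $e$ of rank $20$ with $eU=0$, self-adjoint if there is an involution. For $\dim U=\infty$, take one with $eV\subset U$; given an involution, we can arrange that $e=e^*$ or $eV\subset U\cap U^\perp$. In all cases $eAe\subset B'$.

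(ii) The right ideal $IA$ is non-zero and $B$-invariant, so $IA=A$, and $B$ is prime. If $I$ is nil, choose $a$ with $Ia\ne0$. Then $IaA=A$, so $a=\sum n_iaa_i$ with $n_i\in I$. Iterating this equality gives $a=0$, a contradiction. The last assertion was proved above. ∎

**Lemma 4.2.** *In a symmetric, adjoint or spin pair $(\mathfrak q,A)$, the algebra $\mathfrak q$ contains no frame subalgebra, whether $A$ is taken plain or with any involution.*

*Proof.* A frame subalgebra $\mathfrak t$ contains non-zero elements of square zero, so (3) settles the first two cases. The algebra $\mathrm{Cl}_0(V)$ has a unique normalized trace $\tau$, and the weights of the spinor module give
$$8\,\tau(x^2)=\operatorname{tr}_V(x^2),\qquad x\in\mathfrak{so}(V).\tag{4}$$
Let $x\in\mathfrak t$ correspond to the diagonal matrix with five entries $1$ and five entries $-1$. Then $x^2$ is an idempotent of $A$, so the left side is at most $8$. The right side is a positive multiple of $10$, because the Dynkin index is an integer. ∎

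**Lemma 4.3.** *Let $A=A'\otimes A''$ be unital, and let $\mathfrak p\subset\mathfrak{sl}(A')\oplus\mathfrak{sl}(A'')$ be perfect and irreducible. Then each simple ideal $\mathfrak p_1$ of $\mathfrak p$ lies in one of the two summands.*

*Proof.* Suppose that both projections $\pi',\pi''$ are injective on $\mathfrak p_1$. Choose a finite-dimensional simple $\mathfrak t\subset\mathfrak p_1$, and a finite-dimensional perfect $\mathfrak l\supset\mathfrak t$ in $\mathfrak p$ with $\pi'(\mathfrak t)\subset\langle\mathfrak l\rangle$. The set $\{y\in\mathfrak l\cap\mathfrak p_1:\pi'(y)\in\langle\mathfrak l\rangle\}$ is a non-solvable ideal of $\mathfrak l$. So it contains a simple ideal $\mathfrak u$ of a Levi subalgebra.

Choose $W'\in\Phi(A',\mathfrak l)$ and $W''\in\Phi(A'',\mathfrak l)$ which restrict to multiples of non-trivial simple $\mathfrak u$-modules $X'$ and $X''$. The $\mathfrak u$-isotypic components of $W'\otimes W''$ are $\mathfrak l$-submodules. They are therefore invariant under $\pi'(\mathfrak u)\oplus\pi''(\mathfrak u)\subset\langle\mathfrak l\rangle$. So $X'\otimes X''$ is isotypic over $\mathfrak u$, and hence simple. This is impossible for two non-trivial modules of a simple Lie algebra. ∎

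**Proposition 4.4.** *The normalizers in $\mathfrak g$ of special subalgebras are maximal subalgebras. Every proper irreducible subalgebra of $\mathfrak g$ lies in one of them.*

*Proof.* Let $\mathfrak h\ne\mathfrak g$ be irreducible, and apply Theorem 3.10. Suppose first that $[\mathfrak h,\mathfrak h]$ is simple. If $A$ is plain, this algebra is of type (S) or is skew for an involution $\sharp$. In the latter case $\mathfrak h$ normalizes $\mathfrak s(A,\sharp)$ by Lemma 3.9(i). If $A$ has a fixed involution, then $[\mathfrak h,\mathfrak h]$ is skew and differs from $\mathfrak g$, so it is of type (Ad) or (Spin).

If $[\mathfrak h,\mathfrak h]$ is not simple, choose a simple ideal $\mathfrak p_1$, finite dimensional if possible. Let $A_1=\langle\mathfrak p_1\rangle$ and let $A_2$ be its centralizer, which is infinite dimensional. Since $\mathfrak{so}(2)$ and $\mathfrak{so}(4)$ have no simple irreducible subalgebras, both $\mathfrak s(A_i)$ are simple. By Proposition 3.2(i), $\mathfrak h\subset\mathfrak k(A_1)+\mathfrak k(A_2)$, so $\mathfrak h$ normalizes a subalgebra of type (T). This proves the second assertion.

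Let $\mathfrak p$ be special. It differs from $\mathfrak g$, because $\mathfrak g$ is simple and contains a frame subalgebra. So its normalizer is proper. We claim that every perfect subalgebra $\mathfrak q$ with $\mathfrak p\subset\mathfrak q\subsetneq\mathfrak g$ equals $\mathfrak p$. This implies maximality: if $\mathfrak p\subset\mathfrak n\subsetneq\mathfrak g$, then $[\mathfrak n,\mathfrak n]$ is perfect by Theorem 3.10, so it equals $\mathfrak p$, and $\mathfrak n$ normalizes $\mathfrak p$. There are five possibilities for $\mathfrak q$.

*The algebra $\mathfrak q$ is not simple.* Write $\mathfrak q=\mathfrak q'\oplus\mathfrak q''$ and $A=\langle\mathfrak q'\rangle\otimes\langle\mathfrak q''\rangle$. By Lemma 4.3 and irreducibility, $\mathfrak p$ is of type (T) with, say, $A_1\subset\langle\mathfrak q'\rangle$ and $A_2\subset\langle\mathfrak q''\rangle$. These inclusions must be equalities. Hence $\mathfrak q\subset\mathfrak s(A_1)\oplus\mathfrak s(A_2)=\mathfrak p$.

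*The pair $(\mathfrak q,A)$ is natural.* As $\mathfrak q\ne\mathfrak g$, the algebra $A$ is plain and $\mathfrak q=\mathfrak s(A,\sharp)$. So $\mathfrak p$ is skew for $\sharp$. This excludes (S), and also (T), where one factor contains a frame. Thus $\mathfrak p$ is of type (I). Its involution agrees with $\sharp$ on generators, so $\mathfrak p=\mathfrak q$.

*The pair is adjoint.* The action of $R\otimes R^{op}$ on $R$ makes the adjoint module $\mathfrak q$ a simple $A$-module. Since $A=\langle\mathfrak p\rangle$ preserves $\mathfrak p$, we get $\mathfrak p=\mathfrak q$.

In the two remaining cases Lemma 4.2 excludes types (T) and (I) for $\mathfrak p$.

*The pair is symmetric,* $A=S^pR$. By Proposition 3.8, $A$ is plain. So $\mathfrak p$ is of type (S), and $\mathfrak p\cong\mathfrak{sl}(R_1)$ with $R_1$ unital. As a subalgebra of $\mathfrak{sl}(R)$, it generates $R$, since otherwise it would lie in $S^pR_0$ for a proper unital subalgebra $R_0\subset R$. By the proof of Proposition 3.8(ii), $R=S^kR_1$, possibly after replacing $R_1$ by its opposite. Then $\mathfrak p\subset S^{pk}R_1$, which is a proper subalgebra of $S^p(S^kR_1)$ unless $k=1$. So $\mathfrak p=\mathfrak q$.

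*The pair is spin,* $\mathfrak q=\mathfrak{so}(V)$. Then $\mathfrak p$ is skew for the reversal and $A$ is unital, so $\mathfrak p=\mathfrak{so}(V')$ is of type (Spin). By (4), the trace forms of $V$ and $V'$ agree on $\mathfrak p$. An embedding of index one between orthogonal Lie algebras of rank greater than $4$ is standard [DP, Proposition 2.3]. Hence $\mathfrak p=\Lambda^2U$ for the non-degenerate subspace $U=\mathfrak pV$. As $\mathrm{Cl}_0(U)=A$, we have $U=V$. ∎

**Proposition 4.5.** *If $\mathfrak m$ is maximal among the reducible subalgebras of $\mathfrak g$, then it is maximal in $\mathfrak g$.*

*Proof.* By Lemma 4.1 and local finiteness, $\langle\mathfrak m\rangle$ lies in a proper large stable subalgebra $B$. Then $\mathfrak m=\mathfrak g\cap B$. Choose a frame in $B$, with frame subalgebra $\mathfrak t\subset\mathfrak m$.

If $\mathfrak m$ is not maximal, it normalizes a special subalgebra $\mathfrak p$ by Proposition 4.4. By Theorem 3.10 and Lemma 3.9, $\mathfrak t=[\mathfrak t,\mathfrak t]\subset\mathfrak p$. Lemma 4.2 excludes types (S), (Ad) and (Spin). Type (I) is excluded because a plain frame subalgebra is not skew.

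So $\mathfrak p$ is of type (T), and $\mathfrak m\subset A_1+A_2$. By (3), $\hat e_{12}$ lies in one factor, say $A_1$. Hence $\mathfrak t$ and all $e_{ij}$ lie in $A_1$.

Let $x=x_1+x_2\in\mathfrak m$ with $x_i\in A_i$, and put $z=e_{12}xe_{23}$. Then $\hat z=[\hat e_{11},\hat z]\in\mathfrak g\cap B$, so $\hat z\in A_1+A_2$. On the other hand $\hat z\in A_1+ux_2$, where $u=e_{13}$ in the plain case and $u=e_{13}+e_{13}^*$ otherwise. Since $u$ is not a scalar, $x_2$ is a scalar. Thus $\mathfrak m\subset A_1$.

For $0\ne y\in\mathfrak s(A_2)$, the larger subalgebra $\mathfrak m+\mathbb Cy$ centralizes $y$, and so is reducible. This is a contradiction. ∎

**Proposition 4.6.** *Let $A$ be plain and let $B$ be a maximal associative subalgebra. Then every proper associative subalgebra $B'$ containing $\mathfrak g\cap B$ lies in $B$.*

*Proof.* Suppose that Lemma 4.1(i) applies to $B$ in $A$ or in $A^{op}$. Then $B$ contains a large corner $eAe$, which is generated by its commutators and so lies in $B'$. Since $A=AeA=eAe+[A,A]$, we get $B=eAe+(\mathfrak g\cap B)\subset B'$. Hence $B=B'$.

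Otherwise $IA=AI=A$ for every non-zero ideal $I$ of $B$. A maximal subalgebra is infinite dimensional, so $B$ contains a frame. Put $I=Be_{11}B=I^2$. We have
$$I\subset e_{11}Be_{11}+[B,B],\qquad e_{11}Be_{11}=(e_{11}Be_{22})\,e_{21}\subset[B,B]^2,$$
so $I\subset B'$. Consequently $B+IB'+IB'B$ is a subalgebra. If it were $A$, then $A=AI\subset I+IB'I\subset B'$, which is false.

Therefore $IB'\subset B$, and $IB'=I^2B'\subset I$. So $B'$ lies in $\{a:Ia\subset I\}$. This subalgebra contains $B$ and is proper, since $IA=A$. Hence it equals $B$. ∎

We arrive at the analogue of Dynkin's theorem.

**Theorem 4.7.** *Let $\mathfrak g=\mathfrak s(A)$ be an infinite-dimensional simple diagonal Lie algebra.*

a) *If $A$ is plain, the maximal subalgebras of $\mathfrak g$ are exactly:*

1. *the intersections $\mathfrak g\cap B$, where $B$ is a maximal associative subalgebra of $A$;*
2. *the normalizers of the subalgebras of types* (T), (I) *and* (S).

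b) *If $A$ has a fixed involution, the maximal subalgebras of $\mathfrak g$ are exactly:*

1. *the intersections $\mathfrak g\cap B$, where $B$ is maximal among the proper associative subalgebras generated by elements of $\mathfrak g$;*
2. *the normalizers of the subalgebras of types* (T), (Ad) *and* (Spin).

*In both cases $B$ is determined by $\mathfrak g\cap B$.*

*Proof.* By Proposition 4.4, the subalgebras in 2 are exactly the irreducible maximal ones. By Proposition 4.5, the others are exactly those which are maximal among reducible subalgebras. The maps $\mathfrak m\mapsto\langle\mathfrak m\rangle$ and $B\mapsto\mathfrak g\cap B$ now give b).

In a), Proposition 4.6 shows that $\mathfrak g\cap B$ is maximal among reducible subalgebras and determines $B$. Conversely, let $\mathfrak m$ be reducible and maximal. By Zorn's lemma there is an associative subalgebra $B\supset\langle\mathfrak m\rangle$ maximal subject to $\mathfrak g\cap B=\mathfrak m$. Any larger subalgebra contains $\mathfrak g$, and so equals $A$. ∎

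**Remark.** By Lemma 4.1, a subalgebra in 1 is the stabilizer of a right ideal of $A$, or else $B$ is prime without non-zero nil ideals.

We now specialize to the algebras of [BZ] and [Ma]. Such an algebra is the limit of classical algebras $\mathfrak g_i$ of one type $A$, $C$ or $O$, whose natural modules satisfy $V_{i+1}\cong l_iV_i\oplus r_iV_i^*\oplus z_i\mathbb C$, $l_i\ge r_i$. It is *pure* if $z_i=0$ for large $i$, *sparse* if $\dim\mathfrak g_1V_i/\dim V_i\to0$, and *dense* otherwise. In type $A$ it is *one-sided* if $r_i=0$ for large $i$, and *two-sided* otherwise.

The associative algebra is $A=\varinjlim(\operatorname{End}V_i\oplus\operatorname{End}V_i^*)$ in two-sided type $A$, and $A=\varinjlim\operatorname{End}V_i$ in the other cases. It is plain exactly in one-sided type $A$, and unital exactly in the pure case.

**Corollary 4.8.** *Let $\mathfrak g$ be such a direct limit, of infinite dimension.*

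a) *In one-sided type $A$, each irreducible maximal subalgebra is of type* (I) *or, if $\mathfrak g$ is pure, of type* (T).

b) *In the other cases, there are no proper irreducible subalgebras if $\mathfrak g$ is sparse. If $\mathfrak g$ is dense, only type* (Ad) *can occur. If $\mathfrak g$ is pure, only type* (T) *occurs, apart from the spin subalgebras $\mathfrak{so}(\infty)\subset\mathfrak{so}(2^\infty)$.*

*Proof.* Types (T), (S) and (Spin) require an identity, while (Ad) forbids one. For $V$ of countable dimension, subspaces of dimension $8k+1$ show that $\mathfrak s(\mathrm{Cl}_0(V))=\mathfrak{so}(2^\infty)$.

Suppose that $S^pR$, $p\ge2$, is a union of matrix algebras. With the notation of Lemma 3.5, the normalized trace of $(\Delta h)^2$ is then the same on all simple $S^pR_\alpha$-modules for large $\alpha$. But if $W$ is a simple $R_\alpha$-module of dimension $n>p$, its values on $S^pW$ and $\Lambda^pW$ are the distinct numbers
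$$\frac{p(n+p)}{n(n+1)}\operatorname{tr}_W h^2\qquad\text{and}\qquad\frac{p(n-p)}{n(n-1)}\operatorname{tr}_W h^2 .$$
This excludes (S).

If $\mathfrak g$ is sparse, some idempotent $f\neq 0$ of $A$ has arbitrarily many orthogonal equivalent copies. In $R\otimes R^{op}$ we can write $1=\sum_{i=1}^kx_ify_i$, and comparison of ranks allows at most $k$ copies. This excludes (Ad) in the sparse case. ∎

For an infinite Steinitz number $\Pi$, let $M(\Pi)$ be the unital direct limit of matrix algebras whose sizes have least common multiple $\Pi$. Then $\mathfrak{sl}(\Pi)=\mathfrak{sl}(M(\Pi))$, and $\mathfrak{so}(\Pi)$, $\mathfrak{sp}(\Pi)$ are the corresponding pure limits. Type (Ad) does occur in Corollary 4.8: the algebra $\mathfrak{sl}(\Pi)=\varinjlim\mathfrak{sl}(n_i)$ is maximal in the dense algebra $\varinjlim\mathfrak{so}(n_i^2-1)$. Our last statement is the counterpart, for maximal subalgebras of $\mathfrak{sl}(\Pi)$, of the main theorem of [Ma].

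**Corollary 4.9.** *Up to isomorphism, the locally simple maximal subalgebras of $\mathfrak{sl}(\Pi)$ are $\mathfrak{so}(\Pi)$, $\mathfrak{sp}(\Pi)$ if $2\mid\Pi$, and $\mathfrak{sl}(\Pi')$ for all infinite divisors $\Pi'$ of $\Pi$, including $\Pi$ itself.*

*Proof.* Put $A=M(\Pi)=\mathbb C\oplus\mathfrak g$. The subalgebras $\mathfrak{so}(\Pi)$ and $\mathfrak{sp}(\Pi)$ are of type (I) and are self-normalizing in $\mathfrak g$, so they are maximal.

To realize $\mathfrak{sl}(\Pi')$, we construct increasing chains of matrix algebras $B_n\subset A_n$ with a common identity, starting from $B_1=A_1=\mathbb C$. Given $B_n\subset A_n$, choose matrix algebras $A'\supset A_n$ and $B_n\subset B'\subsetneq A'$ of sizes $a\mid\Pi$ and $b\mid\Pi'$. We require $a$ and $b$ to be divisible by all divisors at most $n$ of $\Pi$ and $\Pi'$ respectively.

Let $C$ be the centralizer of $B_n$ in $A'$. Choose $k\ge(\dim C)^2$ with $ka\mid\Pi$ and $kb\mid\Pi'$. By Burnside's theorem there are invertible $g_1,\dots,g_k\in C$ such that the maps $c\mapsto g_i^{-1}cg_i$ span $\operatorname{End}(C/\mathbb C)$. Put
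$$u=\sum_i g_i\otimes e_{ii},\qquad A_{n+1}=A'\otimes M_k,\qquad B_{n+1}=u(B'\otimes M_k)u^{-1}.$$

If $x\in A_n\setminus B_n$, then $\langle B_n,x\rangle$ contains a non-scalar $c\in C$. The algebra $u^{-1}\langle B_{n+1},c\rangle u$ contains $B_n$, $M_k$ and all $g_i^{-1}cg_i$, so it equals $A_{n+1}$. Thus $\langle B_{n+1},x\rangle=A_{n+1}$, and in particular $x\notin B_{n+1}$. By induction, $\bigcup B_n\cong M(\Pi')$ is a maximal subalgebra of $\bigcup A_n\cong M(\Pi)$. Theorem 4.7 a) shows that $\mathfrak{sl}(\Pi')$ is maximal in $\mathfrak{sl}(\Pi)$.

Conversely, let $\mathfrak m=\bigcup\mathfrak m_i$ be maximal, with $\mathfrak m_i$ finite-dimensional and simple. Suppose that $\mathfrak m$ is reducible. Then $B=\mathbb C\oplus\mathfrak m$ is an associative subalgebra, exhausted by the semisimple algebras $B_i=\mathbb C+\langle\mathfrak m_i\rangle$. For large $j$ we have $B_i\subset\mathbb C+\mathfrak m_j$, so all simple $B_j$-modules have the same normalized trace on $B_i$. Their restrictions are therefore multiples of a single $B_i$-module, and $B_i$ lies in a unital matrix subalgebra of $B_j$. Hence $B\cong M(\Pi')$ with $\Pi'\mid\Pi$ infinite, and $\mathfrak m\cong\mathfrak{sl}(\Pi')$.

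If $\mathfrak m$ is irreducible, then $\mathfrak m=\mathfrak s(A,\sharp)$ by Corollary 4.8. A locally simple subalgebra of a diagonal direct limit is again such a limit [Ma, Proposition 2.1]. By the uniqueness in Theorem 2.1, its associative algebra is $(A,\sharp)$. So it is pure, and is not one-sided of type $A$.

If it is two-sided of type $A$, then $V_j\cong V_j^*$ over the $i$-th term for $j\gg i$, because $A$ is a union of matrix algebras. Such a limit is symmetric in the sense of [BZ], and is then also of type $O$ (see [Ma, Theorem 2.5]). Thus $\mathfrak m$ is $\mathfrak{so}(\Pi'')$ or $\mathfrak{sp}(\Pi'')$, and $M(\Pi'')\cong A$ gives $\Pi''=\Pi$. ∎
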